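\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}

\title[K\"ahler structures and partial coherent state transforms]{An elementary approach to $G\times T$-invariant K\"ahler structures and partial coherent state transforms on $T^*G$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short, self-contained proof of the main result of Mour\~ao, Nunes and Pereira on $G\times T$-invariant Hamiltonian flows in complex time on $T^*G$, where $G$ is a compact connected Lie group and $T$ is a maximal torus. The result says that these flows define global diffeomorphisms $T^*G\to G_{\C}$, that the induced complex structures are K\"ahler, and that the partial coherent state transforms for the associated mixed polarizations are unitary. The first two statements follow from one positivity identity and the monotonicity of the matrix logarithm. The third holds because the transform multiplies each Fourier mode along $T$ by a translate of a fixed Gaussian.
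\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hilbert space that geometric quantization attaches to a symplectic manifold is built from a polarization, and one would like to know how the spaces for different polarizations compare. For the cotangent bundle of a compact connected Lie group $G$, Hall's coherent state transform (CST) identifies the vertical quantization with the standard K\"ahler one \cite{Ha1,Ha2}. The K\"ahler polarization is the image of the vertical one under the geodesic flow in imaginary time \cite{HK}. Replacing the kinetic energy by a convex $G\times G$-invariant Hamiltonian $h$ gives further K\"ahler structures and transforms \cite{KMN1,KMN2,MN,BHKMN}.

Mour\~ao, Nunes and Pereira \cite{MNP} added a second Hamiltonian $f(y)=\frac12\langle y,Fy\rangle$, a positive quadratic form in the momenta along a maximal torus $T$. At complex times $\tau$ and $\sigma$, the flows of $h$ and $f$ produce a polarization $\PP_{\tau,\sigma}$ and a map
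\[
A_{\tau,\sigma}\colon T^*G\cong G\times\g\to G_{\C},\qquad A_{\tau,\sigma}(x,y)=x\,e^{\tau\nabla h(y)}e^{\sigma Fy}.
\]
Their main result has three parts. For $\operatorname{Im}\tau>0$ and $\operatorname{Im}\sigma\geq0$, the map $A_{\tau,\sigma}$ is a global diffeomorphism \cite[Lemma 2.9, Theorem 2.10]{MNP}. In the same range, $\PP_{\tau,\sigma}$ is K\"ahler, with an explicit potential \cite[Theorems 3.3, 3.4]{MNP}. For $\tau=0$ and $\operatorname{Im}\sigma>0$, the polarization is mixed and the corresponding partial CST is a unitary isomorphism \cite[Theorems 5.7, 5.8]{MNP}.

The proof of the first part in \cite{MNP} starts from the K\"ahler structures of \cite{KMN1}. It then uses Sjamaar's holomorphic slices \cite{S}, the invariant potentials of Burns and Guillemin \cite{BG}, partial Legendre transforms and the formalism of \cite{MN}. The later work of Leung and Wang \cite{LW}, on general K\"ahler manifolds with torus symmetry, also rests on \cite{S,BG,MN}. The second part is obtained from the tangent maps of the two flows. The third is obtained from local trivializations of $G\to G/T$, Peter--Weyl expansions and the orthogonality relations. For quadratic $h$ and $\tau=\sigma=i$, the geometric statements belong to the theory of entire Grauert tubes; see \cite{Sz} for normal homogeneous spaces and \cite{ABI} for Berger spheres.

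In this paper, we prove all three parts without using any of those results. We establish positivity of $\PP_{\tau,\sigma}$ first, because it forces $A_{\tau,\sigma}$ to be a local diffeomorphism. A single matrix inequality then shows that $A_{\tau,\sigma}$ is proper and that the identity has at most one preimage, so that it is a one-sheeted covering. This gives the first two parts, including the case $\sigma=0$ of \cite{KMN1}, in Theorem \ref{kahler}. For the third part, Theorem \ref{unitary}, we solve the polarization equation on each Fourier mode along $T$. The solutions are translates of one Gaussian, and unitarity becomes the translation invariance of Lebesgue measure.

Several ingredients are borrowed. The covering argument goes back to Hadamard. Lemma \ref{growth} is a form of Segal's inequality $\|e^{X+Y}\|\leq\|e^Xe^Y\|$ for Hermitian matrices, and we include its well-known derivation from L\"owner's monotonicity of the logarithm (see \cite{Bh} for this circle of ideas). The Hermitian form in Lemma \ref{positive} is the one found in \cite{MNP}, in a different frame. We read off the K\"ahler potential from the canonical one-form as in \cite{HK,KMN1,MNP}. Fourier series along $T$ also occur in \cite[Proposition 4.4]{MNP}, and translated Gaussians are familiar from the CST of a torus.

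\begin{remark}
The paper \cite{MNP} also describes the quantum spaces and transforms for $\tau\neq0$, without asserting unitarity. We do not revisit that material.
\end{remark}

\section{Complex time flows on $T^*G$}

\subsection{Preliminaries}\label{prel}

Let $n=\dim G$ and $r=\dim T$. We realize $G$ as a subgroup of some $SU(N)$. Then $\g$ consists of traceless skew-Hermitian matrices, and $G_{\C}$ is a connected subgroup of $SL(N,\C)$. Fix any $\Ad$-invariant inner product $\langle\cdot,\cdot\rangle$ on $\g$ and extend it complex bilinearly to $\g_{\C}$. A bar on an element of $\g_{\C}$ means conjugation with respect to $\g$. We write $|\cdot|$ for the norm of this inner product and $\|\cdot\|$ for the operator norm on $\C^N$. Upper indices denote components in an orthonormal basis $T_1,\dots,T_n$ of $\g$ whose first $r$ vectors span $\ttt$.

In the left trivialization, points of $T^*G$ are pairs $(x,y)\in G\times\g$ and tangent vectors are pairs $(U,V)\in\g\oplus\g$. The canonical forms $\theta$ and $\omega=-d\theta$ are
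\begin{equation}\label{omega}
\theta(U,V)=\langle y,U\rangle,\qquad
\omega\bigl((U,V),(U',V')\bigr)=\langle U,V'\rangle-\langle V,U'\rangle+\langle y,[U,U']\rangle.
\end{equation}
In particular, the vectors $\xi_a=(a,[y,a])$, which generate the right action of $G$, satisfy
\begin{equation}\label{moment}
\omega\bigl(\xi_a,(U,V)\bigr)=\langle a,V\rangle.
\end{equation}

We consider two Hamiltonians, both functions of $y$ alone:
\begin{enumerate}
\item[(i)] $h$ is smooth and $\Ad$-invariant, its Hessian $H=H(y)$ is positive definite everywhere, and its gradient $u=u(y)$ maps $\g$ onto $\g$;
\item[(ii)] $f(y)=\frac12\langle y,Fy\rangle$, where $F\colon\g\to\g$ is self-adjoint, vanishes on $\ttt^\perp$ and is positive definite on $\ttt$.
\end{enumerate}

\begin{remark}
In place of surjectivity of $u$, \cite{MNP} imposes a lower bound on the Hessian, taken from \cite{KMN1}. It is used there, and stated in \cite[Section 10]{MN}, as $H\geq c>0$. This implies surjectivity, since $h-\langle a,\cdot\rangle$ then has a minimum for every $a\in\g$. Surjectivity cannot be weakened, since by the polar decomposition it is necessary for $A_{i,0}$ to be onto.\footnote{The condition is worded in \cite{KMN1,MNP} as a lower bound on the operator norm of $H$, but a bound on the largest eigenvalue alone would not suffice. For $G=SU(2)\times U(1)$ and $h(y',y'')=\sqrt{1+|y'|^2}+|y''|^2$, the image of every $A_{\tau,\sigma}$ is relatively compact in the noncompact space $G_{\C}/T_{\C}$.}
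\end{remark}

Put $D=\ad_{u(y)}$. Differentiating $u(\Ad_xy)=\Ad_xu(y)$ in $x$ gives $H\,\ad_y=D$, and transposing gives $\ad_y\,H=D$. Also $[y,\ttt]\perp\ttt$. Thus $H$, $\ad_y$ and $D$ commute, $D$ is skew, and
\begin{equation}\label{identities}
H\,\ad_y=\ad_y\,H=D,\qquad Dy=0,\qquad F\,\ad_y\,F=0.
\end{equation}

By \eqref{moment} and \eqref{identities}, the Hamiltonian vector fields are $X_h=\xi_u=(u,0)$ and $X_f=\xi_{Fy}$, and $Fy$ is constant along $X_f$. The flows are therefore
\[
\phi_h^t(x,y)=(xe^{tu(y)},y),\qquad \phi_f^s(x,y)=(xe^{sFy},\Ad_{e^{-sFy}}y).
\]
If $\mathrm{pr}\colon T^*G\to G$ is the projection, equivariance of $u$ gives
\begin{equation}\label{flows}
\mathrm{pr}\circ\phi_h^t\circ\phi_f^s(x,y)=xe^{tu(y)}e^{sFy},\qquad t,s\in\R.
\end{equation}

\subsection{The maps $A_{\tau,\sigma}$}

For complex numbers $\tau=\tau_1+i\tau_2$ and $\sigma=\sigma_1+i\sigma_2$, let
\[
A=A_{\tau,\sigma}=xe^{\tau u(y)}e^{\sigma Fy},\qquad
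\alpha=\alpha_{\tau,\sigma}=\Ad_{x^{-1}}(dA\,A^{-1}).
\]
We extend the $\g_{\C}$-valued one-form $\alpha$ complex linearly to complex tangent vectors.

\begin{lemma}
With $S=\tau(\langle y,u\rangle-h)+\sigma f$, we have
\begin{align}
\alpha(U,V)&=U+\int_0^\tau e^{tD}HV\,dt+\sigma e^{\tau D}FV,\label{alpha}\\
\langle y,\alpha\rangle&=\theta+dS.\label{action}
\end{align}
\end{lemma}

\begin{proof}
Equation \eqref{alpha} is the product rule, combined with the usual formula $(de^{\tau u})e^{-\tau u}=\int_0^\tau e^{t\,\ad_u}(du)\,dt$ and the commutativity of $\ttt$. Since $D$ is skew and $Dy=0$, the exponentials disappear when we pair with $y$. What remains is $\langle y,U\rangle+\tau\langle y,HV\rangle+\sigma\langle y,FV\rangle=(\theta+dS)(U,V)$.
\end{proof}

The next estimate controls the global behaviour of $A$.

\begin{lemma}\label{growth}
For all $(x,y)\in T^*G$,
\[
\|\tau_2u(y)+\sigma_2Fy\|\leq N\log\|A(x,y)\|.
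\]
\end{lemma}

\begin{proof}
Multiply each side of $xe^{\tau u}=Ae^{-\sigma Fy}$ on the left by its adjoint. As $x$ is unitary and $u$, $Fy$ are skew-Hermitian, we obtain an inequality of positive definite matrices,
\[
e^{2i\tau_2u}\leq\|A\|^2e^{-2i\sigma_2Fy}.
\]
The logarithm preserves such inequalities: inversion reverses them, so $0<P\leq Q$ implies
\[
\log Q-\log P=\int_0^\infty\bigl((P+s)^{-1}-(Q+s)^{-1}\bigr)\,ds\geq0.
\]
Hence all eigenvalues of the Hermitian matrix $i(\tau_2u+\sigma_2Fy)$ are at most $\log\|A\|$. Their sum is zero, so their absolute values are at most $N\log\|A\|$.
\end{proof}

\section{The $G\times T$-invariant polarizations of $T^*G$}

\subsection{Positivity of $\PP_{\tau,\sigma}$ and K\"ahler structures}

For real $t,s$, the polarization $\PP_{t,s}$ is the push-forward of the vertical polarization by $(\phi_h^t\circ\phi_f^s)^{-1}$. One defines $\PP_{\tau,\sigma}$ by continuing it analytically, at each point, to $(t,s)=(\bar\tau,\bar\sigma)$. By \eqref{flows}, $\PP_{t,s}=\ker\alpha_{t,s}$. By \eqref{alpha}, this kernel is the graph of a linear map $V\mapsto U$ which is entire in $(t,s)$ and real for real $(t,s)$. Therefore
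\begin{equation}\label{kernel}
\overline{\PP_{\tau,\sigma}}=\ker\alpha_{\tau,\sigma},\qquad\tau,\sigma\in\C.
\end{equation}

\begin{lemma}\label{positive}
Let $Z=(U,V)\in\ker\alpha$ and $W=V+\sigma[y,FV]$. Then
\begin{equation}\label{form}
i\omega(Z,\bar Z)=\int_0^{2\tau_2}\langle e^{isD}HW,\overline W\rangle\,ds+2\sigma_2\langle FV,\overline V\rangle.
\end{equation}
This is positive if $\tau_2>0$, $\sigma_2\geq0$ and $Z\neq0$.
\end{lemma}

\begin{proof}
Let $B=\int_0^\tau e^{tD}H\,dt$ and $b=\sigma FV$. By \eqref{identities},
\[
B\,\ad_y=\ad_y\,B=e^{\tau D}-1,\qquad FW=FV.
\]
So $\alpha(Z)=0$ reads $U=-BW-b$. That is, $Z=Z_0-\xi_b$ with $Z_0=(-BW,W)$. From \eqref{moment},
\[
\omega(Z,\bar Z)-\omega(Z_0,\bar Z_0)=\langle\bar b,W\rangle-\langle b,\overline V\rangle=-2i\sigma_2\langle FV,\overline V\rangle.
\]
Next use \eqref{omega} and $W+[y,BW]=e^{\tau D}W$. In terms of the entire function $q(t)=\langle e^{tD}HW,\overline W\rangle$,
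\[
\omega(Z_0,\bar Z_0)=\langle W,\overline{BW}\rangle-\langle BW,e^{\bar\tau D}\overline W\rangle
=\int_{-\bar\tau}^0q\,dt-\int_{-\bar\tau}^{\tau-\bar\tau}q\,dt=-i\int_0^{2\tau_2}q(is)\,ds.
\]
This proves \eqref{form}. The operator $iD$ on $\g_{\C}$ is Hermitian and commutes with $H>0$, so $q(is)>0$ unless $W=0$. If $W=0$, then $b=\sigma FW=0$ and $Z=0$.
\end{proof}

\begin{theorem}\label{kahler}
Let $\tau_2>0$ and $\sigma_2\geq0$.
\begin{enumerate}
\item[(a)] The map $A_{\tau,\sigma}\colon T^*G\to G_{\C}$ is a $G\times T$-equivariant diffeomorphism.
\item[(b)] The complex structure $J_{\tau,\sigma}$ pulled back from $G_{\C}$ has holomorphic tangent bundle $\PP_{\tau,\sigma}$, and $(T^*G,\omega,J_{\tau,\sigma})$ is K\"ahler, with global potential
\[
\kappa_{\tau,\sigma}=2\tau_2\bigl(\langle y,u(y)\rangle-h(y)\bigr)+2\sigma_2f(y).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) A real vector $Z$ killed by $dA$ lies in $\ker\alpha$ and has $\omega(Z,\bar Z)=\omega(Z,Z)=0$. By Lemma \ref{positive} it vanishes, so $A$ is a local diffeomorphism.

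The map $p(y)=\tau_2u(y)+\sigma_2Fy$ is the gradient of a strictly convex function, hence injective. Since $u$ is onto, $h$ lies above affine functions of every slope, so $h(y)/|y|\to\infty$ as $|y|\to\infty$. By convexity,
\[
|p(y)|\,|y|\geq\langle p(y),y\rangle\geq\tau_2\bigl(h(y)-h(0)\bigr),
\]
so $p$ is proper. By Lemma \ref{growth} and compactness of $G$, $A$ is proper too.

A proper local diffeomorphism to a connected manifold is a surjective covering map. If $A(x,y)=1$, Lemma \ref{growth} gives $p(y)=0$. This determines $y$, and then $A(x,y)=1$ determines $x$. Thus the covering has one sheet. Equivariance is the identity $A(gxk,\Ad_{k^{-1}}y)=gA(x,y)k$ for $g\in G$ and $k\in T$, which holds because $u$ is equivariant and $F\,\Ad_{k^{-1}}=F$.

(b) The components of $dg\,g^{-1}$ form a holomorphic coframe on $G_{\C}$. Hence $\ker\alpha$ is the $(0,1)$-tangent bundle of $J_{\tau,\sigma}$, and by \eqref{kernel} the $(1,0)$-tangent bundle is $\PP_{\tau,\sigma}$. By \eqref{action}, $\theta+dS$ has type $(1,0)$. As $\theta$ is real, this means that $\theta=-\bar\partial S-\partial\bar S$. Therefore
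\[
\omega=-d\theta=\partial\bar\partial(S-\bar S)=i\partial\bar\partial\kappa_{\tau,\sigma},
\]
and this $(1,1)$-form is positive by Lemma \ref{positive}.
\end{proof}

\subsection{The mixed case $\tau=0$}

From now on, $\tau=0$ and $\sigma_2>0$. Then $\alpha(U,V)=U+\sigma FV$, and
\begin{equation}\label{mixed}
\overline{\PP_{0,\sigma}}=\{(-\sigma FV,V)\mid V\in\ttt_{\C}\}\oplus\{(0,V)\mid V\in\ttt^\perp_{\C}\}.
\end{equation}
The second summand is the complexified tangent bundle of a real foliation with leaf space $G\times\ttt$.

\begin{remark}
The partial K\"ahler structures of \cite[Theorem 3.8]{MNP} come from the same formulas. Since $T_{\C}=T\times\exp(i\ttt)$, the map $A_{0,\sigma}$ takes $xT\times(y+\ttt)$ diffeomorphically onto $xT_{\C}$. The $(0,1)$-tangent bundle of the induced complex structure is the first summand in \eqref{mixed}. Restricting \eqref{action} and \eqref{form} to this submanifold shows, as in the proof of Theorem \ref{kahler}(b), that it is K\"ahler with potential $2\sigma_2f$.
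\end{remark}

\section{Quantum theory for the mixed polarizations}

\subsection{The Hilbert spaces}

The prequantum bundle is trivial, with connection $\nabla=d+i\theta$. The vertical polarization gives $\HH_{0,0}=L^2(G,dx)\otimes\sqrt{dx}$, where $dx$ is the Riemannian volume form of $G$. By \eqref{mixed}, a smooth function $\Phi$ on $T^*G$ is \emph{polarized}, that is, covariantly constant along $\overline{\PP_{0,\sigma}}$, exactly when
\begin{equation}\label{polarized}
\partial_V\Phi=\sigma\bigl(R_{FV}+i\langle y,FV\rangle\bigr)\Phi,\qquad V\in\g.
\end{equation}
Here $\partial_V$ differentiates in $y$, and $R_a\Phi(x,y)=\frac{d}{dt}\big|_{t=0}\Phi(xe^{ta},y)$. Taking $V\in\ttt^\perp$ shows that $\Phi$ descends to $G\times\ttt$.

The canonical bundle of $\PP_{0,\sigma}$ is trivialized by $\Omega_\sigma=\alpha^1\wedge\dots\wedge\alpha^n$. We use the same half-form convention as \cite{MNP}, namely that of \cite[Section 10.3]{Wo}. In it, one writes $\Omega_\sigma$ as the contraction of a volume form $\beta$ on the leaf space with vectors $Z_1,\dots,Z_r\in\overline{\PP_{0,\sigma}}$, and sets
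\[
|\sqrt{\Omega_\sigma}|^2=\det\Bigl(\frac{i}{2\pi}\,\omega(Z_j,\bar Z_k)\Bigr)^{1/2}|\beta|.
\]
Take $Z_j=(-\sigma FT_j,T_j)$ and $\pm\beta=\Omega_\sigma\wedge dy=dx\wedge dy$, where $dy=dy^1\wedge\dots\wedge dy^r$. By \eqref{omega}, $i\omega(Z_j,\bar Z_k)=2\sigma_2\langle FT_j,T_k\rangle$. Thus
\begin{equation}\label{norm}
\|\Phi\otimes\sqrt{\Omega_\sigma}\|^2=c_\sigma\int_{G\times\ttt}|\Phi|^2\,dx\,dy,\qquad
c_\sigma=\det\bigl(\sigma_2F|_{\ttt}/\pi\bigr)^{1/2}.
\end{equation}
The Hilbert space $\HH_{0,\sigma}$ is the completion of the space of all $\Phi\otimes\sqrt{\Omega_\sigma}$ of finite norm with $\Phi$ polarized.

\subsection{Fourier modes along $T$}

Label the characters of $T$ by vectors $\nu\in\ttt$, so that $\chi_\nu(e^a)=e^{i\langle\nu,a\rangle}$. We say that a function of $x$, or of $(x,y)$, has \emph{weight} $\nu$ if replacing $x$ by $xk$ multiplies it by $\chi_\nu(k)$, for all $k\in T$. By Fourier series on $T$, both $L^2(G)$ and $L^2(G\times\ttt)$ are orthogonal sums of their weight spaces. The projections onto these spaces,
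\[
\Phi_\nu(x,y)=\int_T\overline{\chi_\nu(k)}\,\Phi(xk,y)\,dk,
\]
where $dk$ has mass one, preserve smoothness.

\begin{proposition}\label{modes}
The polarized functions of weight $\nu$ are exactly the functions
\[
\Phi(x,y)=\psi(x)\,e^{i\sigma f(y+\nu)},\qquad\psi\in C^\infty(G)\text{ of weight }\nu.
\]
They satisfy $\|\Phi\otimes\sqrt{\Omega_\sigma}\|=\|\psi\|_{L^2(G)}$. As $\nu$ varies, these sections span a dense subspace of $\HH_{0,\sigma}$.
\end{proposition}

\begin{proof}
In weight $\nu$, equation \eqref{polarized} reads $\partial_V\Phi=i\sigma\langle y+\nu,FV\rangle\Phi$. This says that $\Phi e^{-i\sigma f(y+\nu)}$ does not depend on $y$. The equality of norms follows from \eqref{norm} and
\[
c_\sigma\int_{\ttt}e^{-\sigma_2\langle y+\nu,F(y+\nu)\rangle}\,dy=1.
\]
Finally, \eqref{polarized} is invariant under $x\mapsto xk$, because $FV\in\ttt$. So if $\Phi$ is any polarized function of finite norm, each $\Phi_\nu$ is polarized, and $\Phi=\sum_\nu\Phi_\nu$ in $L^2(G\times\ttt)$.
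\end{proof}

\section{The partial coherent state transform and its unitarity}

The partial CST of \cite{MNP} is
\[
U_{0,\sigma}=e^{-i\sigma f_{pq}}\circ e^{i\sigma Q(f)},\qquad
f_{pq}=(i\nabla_{X_f}+f)\otimes1+1\otimes i\mathcal L_{X_f},
\]
where $Q(f)$ multiplies functions of weight $\nu$ by $f(-\nu)=f(\nu)$.\footnote{In \cite{MNP}, $Q(f)$ is written on matrix elements $\pi^\lambda_{jk}$ in a basis of weight vectors. These are smooth, have weight $\lambda_k$ and span a dense subspace, so the resulting transform is the same. The eigenvalue is $f(-\lambda_k)$, as in the proof of Theorem 5.8 there; the displayed definition has the index $j$ instead.} It is initially defined on finite sums of smooth weight vectors, which are dense in $\HH_{0,0}$.

\begin{lemma}\label{formula}
If $\psi\in C^\infty(G)$ has weight $\nu$, then
\[
U_{0,\sigma}\bigl(\psi\otimes\sqrt{dx}\bigr)=\psi(x)\,e^{i\sigma f(y+\nu)}\otimes\sqrt{\Omega_\sigma}.
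\]
\end{lemma}

\begin{proof}
For real $s$, \eqref{flows} and bi-invariance of $dx$ give $(\phi_f^s)^*dx=A_{0,s}^*dx=\Omega_s$. This is a polynomial in $s$, so $e^{\sigma\mathcal L_{X_f}}dx=\Omega_\sigma$, which accounts for the half-form.

Since $\theta(X_f)=2f$, the operator $-i\sigma f_{pq}$ acts on the scalar factor as $\sigma X_f+i\sigma f$. Recall that $Fy$ is constant along $X_f$. Hence, on products of $\psi$ with functions of $Fy$, this operator is multiplication by $i\sigma(\langle\nu,Fy\rangle+f(y))$, which is again a function of $Fy$. It remains to exponentiate and to note that $f(y)+\langle\nu,Fy\rangle+f(\nu)=f(y+\nu)$.
\end{proof}

\begin{theorem}\label{unitary}
For $\sigma_2>0$, the transform $U_{0,\sigma}$ extends to a unitary isomorphism $\HH_{0,0}\to\HH_{0,\sigma}$ which intertwines the actions of $G\times T$.
\end{theorem}

\begin{proof}
By Lemma \ref{formula} and Proposition \ref{modes}, $U_{0,\sigma}$ maps the smooth vectors of weight $\nu$ isometrically onto the polarized sections of weight $\nu$. On both sides these subspaces are mutually orthogonal and have dense span, so $U_{0,\sigma}$ extends to a unitary isomorphism. An element $(g,k)\in G\times T$ acts by the substitution $(x,y)\mapsto(gxk,\Ad_{k^{-1}}y)$. This preserves weights and fixes $f(y+\nu)$, so it commutes with $U_{0,\sigma}$.
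\end{proof}

\end{document}
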